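# A short proof of the main properties of angular halfspace depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Laketa proved that angular halfspace depth satisfies the seven axioms of a directional depth, and that the depth, its medians and its central regions are uniformly consistent. We give a short, self-contained proof under the same hypotheses. The geometric axioms follow from the inequality $D(x+y)\ge\min\{D(x),D(y)\}$, once the depth is extended from the sphere to all of $\mathbb R^d$, including the origin. A single compactness argument then gives minimizing flag halfspaces, uniform continuity in the measure and strong uniform consistency.

## 1. Statements and background

Let $d\ge2$ and let $S$ be the unit sphere in $\mathbb R^d$. Let $P$ be a Borel probability measure on $S$, viewed also as a measure on $\mathbb R^d$. For $u,x\in\mathbb R^d$ put

$$
H_u=\{y\in\mathbb R^d:u\cdot y\ge0\},\qquad f(u)=P(H_u),\qquad D(x)=D_P(x)=\inf_{u\cdot x\ge0}f(u).
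$$

Restricting the infimum to unit vectors $u$ does not change it. On $S$, the function $D$ is the *angular halfspace depth*. Write

$$
m=\inf_S D,\qquad M=M(P)=\sup_S D,\qquad R_\alpha=R_\alpha(P)=\{x\in S:D(x)\ge\alpha\}.
$$

The sets $R_\alpha$ are the *central regions*, and the points of $\operatorname{Med}(P)=R_M$ are the *medians*. We write $\Rightarrow$ for weak convergence, $\|\cdot\|$ for the supremum norm on $S$, and $d_H$ for Hausdorff distance.

A set $A\subseteq S$ is *spherically convex* if $A=S$ or $\{ta:t>0,\ a\in A\}$ is convex. A *cap* is a set $\{x\in S:v\cdot x\ge c\}$ with $v\in S$ and $c\in\mathbb R$.

**Theorem A (the axioms).** *For every $P$ the following hold.*

- **(D1)** $D_{OP}(Ox)=D_P(x)$ for every orthogonal map $O$, where $OP$ is the image measure.
- **(D2)** If $P$ is invariant under the orthogonal maps fixing $\mu\in S$, then $M=\max\{D(\mu),D(-\mu)\}$.
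- **(D3)** If $\mu$ is a median, $x\in S\setminus\{-\mu\}$, $t\in[0,1]$ and $z=(1-t)\mu+tx$, then $D(z/|z|)\ge D(x)$.
- **(D4)** $\min\{D(x),D(-x)\}=m$ for all $x\in S$. In particular, $D(-\mu)=m$ for every median $\mu$.
- **(D5)** If $x_n\to x$ in $S$ and $P_n\Rightarrow P$, then $\limsup D_{P_n}(x_n)\le D_P(x)$.
- **(D6)** Every central region is spherically convex.

*In addition:*

- **(D7)** For $d\ge3$, some measure has a nonempty central region $R_\alpha$, $\alpha>0$, that is not a cap.

Two conventions left implicit in [NL] are necessary. The whole sphere must count as convex, since $R_0=S$. Also, (D7) requires $d\ge3$, since every closed spherically convex subset of the circle is a cap.

The second theorem needs four definitions.

- The *flag* of an ordered orthonormal basis is the set of nonzero vectors whose first nonzero coordinate in that basis is positive. Let $\mathcal F$ be the set of all flags. Adding the origin, which has no mass, gives the flag halfspaces of [PLN, NL].
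- $P$ is *smooth* if every hyperplane through $0$ has mass zero.
- $D$ is *strictly monotone* if $R_\alpha$ is the closure of $\{x\in S:D(x)>\alpha\}$ for every $\alpha\in(m,M)$.
- $P$ has a *dominant hemisphere* if there is $e\in S$ such that $P(B)>P(-B)$ for every Borel set $B\subseteq S\cap H_e$ of positive surface measure.

**Theorem B (attainment, continuity and consistency).**

**(a)** For $x\in S$, we have $D(x)=\min\{P(F):x\in F\in\mathcal F\}$. Moreover $m=\min_{F\in\mathcal F}P(F)$, and $D=m$ on every flag attaining this minimum.

**(b)** $\|D_{P_n}-D_P\|\to0$ if $P$ is smooth and $P_n\Rightarrow P$. For arbitrary $P$, the same holds almost surely when $P_n$ is the empirical measure of the first $n$ terms of an i.i.d. sequence with law $P$.

**(c)** $\operatorname{Med}(P)$ is nonempty and compact, the map $P\mapsto M(P)$ is upper semicontinuous, and $M\ge1/(d+1)$. If $P$ is smooth, then $M\le1/2$ and $D$ is continuous on $S$.

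**(d)** Suppose $\|D_{P_n}-D_P\|\to0$. Then $M(P_n)\to M(P)$, and every cluster point of a sequence $x_n\in\operatorname{Med}(P_n)$ is a median of $P$. If $P$ has a unique median, then $d_H(\operatorname{Med}(P_n),\operatorname{Med}(P))\to0$. If $D_P$ is strictly monotone, then for every compact $A\subset(m,M)$,
$$\sup_{\alpha\in A}d_H\bigl(R_\alpha(P_n),R_\alpha(P)\bigr)\to0.$$

**(e)** If $P$ is smooth and has a dominant hemisphere, then $D$ is strictly monotone.

Parts (b) and (c) together give joint continuity of $(x,P)\mapsto D_P(x)$ at smooth $P$. Parts (b) and (d) give continuity and almost sure consistency of the medians and central regions.

### Previous results

Small [Sm] introduced the depth and proved its invariance. Liu and Singh [LS] observed that it is constant on a hemisphere. The axioms were formulated in [NDBP], which also shows that (D6) forces constancy on an open hemisphere. Some of the axioms were proved for a metric-space version of halfspace depth in [DL].

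Theorems A and B are due to Nagy and Laketa [NL, Theorems 2–13], apart from the small extensions listed in Section 5. Theirs is the only proof of the full set of statements that I know of, and recent work [CFMS] continues to cite it.

### What is new

The contribution is the proof. The table compares the two arguments.

| Statement | Proof in [NL] | Proof here |
|---|---|---|
| (D4) | Existence of a minimizing flag, cited from [PLN] | Put $y=-x$ in (1) |
| (D2) | The flag theorem, convex hulls of orbits and a case analysis | Let $y$ in (1) be the reflection of $x$ in the axis |
| (D5) | Varying rotations, Slutsky's theorem and Berge's maximum theorem | Portmanteau for one fixed halfspace |
| (D7) | Gnomonic projection | Two atoms |
| B(a), B(b) | Three cited results: the flag theorem, uniform weak convergence over halfspaces, and Glivenko–Cantelli for halfspaces | One lemma, proved in full |
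| B(d) | Berge's theorem and an adaptation of three theorems of [Dy] | Nested compact sets |
| B(e) | An adaptation of arguments from [LN] | Move $x$ towards a median |

Besides Fatou's lemma and dominated convergence, we use only five textbook results:

- the strong law of large numbers;
- Tychonoff's theorem;
- the portmanteau theorem: if $P_n\Rightarrow P$, then $\limsup P_n(C)\le P(C)$ for closed $C$, and $P_n(B)\to P(B)$ when $P(\partial B)=0$;
- separation: a convex subset of $\mathbb R^d$ that misses $0$ lies in $H_v$ for some $v\in S$;
- Carathéodory's theorem: a point of $\operatorname{conv}U\subseteq\mathbb R^d$ is a convex combination of $d+1$ points of $U$.

Several ingredients are borrowed. The description (3) of flags belongs to the classical theory of semispaces [Ha]. Their compactness is proved as for spaces of group orderings [Si]. Deducing a uniform law from finitely many approximating sets is the bracketing method [Ra, De], and the existence of finite brackets is known in much greater generality [AN, vH]. The tilting in (2) appears in the proof of [NL, Theorem 5]. The sandwich in B(d) is used in [Dy]. The bound $1/(d+1)$ is obtained by the classical centerpoint argument, as in [DG, NL].

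## 2. Proof of Theorem A

For all $x,y\in\mathbb R^d$ and $t>0$,

$$
D(tx)=D(x),\qquad D(0)=m\le D(x),\qquad D(x+y)\ge\min\{D(x),D(y)\}.\tag{1}
$$

The first rule is clear. The second holds because every $H_u$ meets $S$, so that $m=\inf f=D(0)$. The third holds because $u\cdot(x+y)\ge0$ forces $u\cdot x\ge0$ or $u\cdot y\ge0$.

**(D1).** We have $Ou\cdot Ox=u\cdot x$ and $(OP)(H_{Ou})=P(H_u)$.

**(D2).** The map $Tx=2(x\cdot\mu)\mu-x$ is orthogonal and fixes $\mu$, so $D(Tx)=D(x)$ by (D1). Since $x+Tx$ is a real multiple of $\mu$, possibly zero, (1) gives
$$D(x)\le D(x+Tx)\le\max\{D(\mu),D(-\mu)\}.$$

**(D3).** By (1), $D(z/|z|)=D(z)\ge\min\{D(\mu),D(x)\}=D(x)$.

**(D4).** By (1), $m=D(0)\ge\min\{D(x),D(-x)\}\ge m$.

**(D5).** If $u_n\to u$, then $\limsup\mathbf 1_{H_{u_n}}\le\mathbf 1_{H_u}$. By Fatou's lemma, $f$ is therefore upper semicontinuous. Replacing $u$ by $u+tx$ and letting $t\downarrow0$ shows that

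$$
D(x)=\inf\{f(u):u\cdot x>0\}\qquad(x\in S).\tag{2}
$$

Fix $u$ with $u\cdot x>0$. Then $x_n\in H_u$ for large $n$, so
$$\limsup D_{P_n}(x_n)\le\limsup P_n(H_u)\le f(u).$$
Take the infimum over $u$.

**(D6).** If $\alpha\le m$, then $R_\alpha=S$. Otherwise the positive multiples of the points of $R_\alpha$ form the set $\{y\in\mathbb R^d:D(y)\ge\alpha\}$, which is convex by (1).

**(D7).** Give mass $1/2$ to each of the coordinate vectors $e_1,e_2$. Both lie in $R_{1/2}$. If $x_3\ne0$, choose $s$ so that $u=-e_1-e_2+se_3$ is orthogonal to $x$. Then $D(x)\le f(u)=0$. Thus $R_{1/2}$ has at least two points and empty interior in $S$, so it is not a cap. ∎

## 3. Proof of Theorem B(a) and (b)

An *orthant* is a set
$$K=\Bigl\{\sum_{i=1}^d\lambda_ib_i:\lambda_i\ge0\Bigr\}\setminus\{0\},$$
where $b_1,\dots,b_d$ is any basis of $\mathbb R^d$. We need two observations: the flags form a compact space, and each flag is almost filled by an orthant.

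**Compactness.** A set $F\subseteq\mathbb R^d$ is a flag if and only if

$$
F\text{ is convex},\quad 0\notin F,\quad\text{and for each }y\ne0\text{ exactly one of }y,-y\text{ lies in }F.\tag{3}
$$

Flags clearly satisfy (3). Conversely, (3) and separation give $v_1\in S$ with $F\subseteq H_{v_1}$. If $v_1\cdot y>0$, then $-y\notin F$, so $y\in F$. The remaining part $F\cap v_1^\perp$ satisfies (3) within $v_1^\perp$, and repeating the step produces $v_2,\dots,v_d$.

Identify subsets of $\mathbb R^d$ with points of the product space $\{0,1\}^{\mathbb R^d}$, which is compact by Tychonoff's theorem. Any failure of (3) is witnessed by at most three points of $\mathbb R^d$. Hence $\mathcal F$ is closed, and so compact.

In this topology, the flags containing a given point form a set that is both open and closed. A flag contains an orthant $K$ exactly when it contains $b_1,\dots,b_d$. So the flags containing $K$ form an open set.

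**Approximation.** Let $F$ be the flag of $v_1,\dots,v_d$. For $t>0$ put

$$
u_k(t)=v_1+tv_2+\dots+t^{k-1}v_k,\qquad K_t=\bigl(H_{u_1(t)}\cap\dots\cap H_{u_d(t)}\bigr)\setminus\{0\}.
$$

The set $K_t$ is the orthant of the basis dual to $u_1(t),\dots,u_d(t)$.

Suppose the first nonzero coordinate of $y$ is $y_j=y\cdot v_j$. Then $u_k(t)\cdot y$ vanishes for $k<j$ and has the sign of $y_j$ for $k=j$. For $k>j$ it also has that sign once $t$ is small. Therefore

$$
K_t\subseteq F,\qquad\text{and}\qquad \mathbf 1_{K_t}\to\mathbf 1_F,\quad\mathbf 1_{H_{u_d(t)}}\to\mathbf 1_F\quad\text{pointwise on }S\text{ as }t\downarrow0.\tag{4}
$$

**Lemma.** *For every $P$, the map $F\mapsto P(F)$ is continuous on $\mathcal F$. For every $\varepsilon>0$ there is a finite family $\mathcal K_\varepsilon$ of orthants such that every Borel probability measure $Q$ on $S$ satisfies*

$$
\sup_{F\in\mathcal F}|P(F)-Q(F)|\le\varepsilon+\max_{K\in\mathcal K_\varepsilon}|P(K)-Q(K)|.\tag{5}
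$$

*Proof.* Call an orthant $K$ *good* if $P(K)+P(-K)>1-\varepsilon$. Since $P(F)+P(-F)=1$, every flag contains a good orthant, by (4) and dominated convergence. If $K$ is good and $F$ is any flag containing it, then

$$
P(K)\le P(F)\le1-P(-K)<P(K)+\varepsilon.
$$

So $P(F)$ varies by less than $\varepsilon$ on the open set of flags containing $K$. As $\varepsilon$ is arbitrary, this proves continuity.

By compactness there is a finite family $\mathcal K_\varepsilon$ of good orthants such that every flag $F$ contains some $K\in\mathcal K_\varepsilon$. For this $K$,
$$P(F)-Q(F)\le\varepsilon+P(K)-Q(K).$$
Replacing $F$ by the flag $-F$ changes the sign of the left side, and (5) follows. ∎

**Proof of B(a).** Let $x\in S$. If $x\in F$, then (4) shows that $x\in H_{u_d(t)}$ for small $t$ and that $f(u_d(t))\to P(F)$. Hence $D(x)\le P(F)$.

Conversely, if $u\in S$ and $u\cdot x\ge0$, there is a flag with $x\in F\subseteq H_u$. Indeed, take $v_1=u$, and also $v_2=x$ if $u\cdot x=0$. Therefore
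$$D(x)=\inf_{F\ni x}P(F),\qquad m=\inf_{F\in\mathcal F}P(F).$$
Both are infima of a continuous function over a compact set, so both are attained. If $P(F)=m$ and $x\in F\cap S$, then $m\le D(x)\le P(F)=m$. ∎

**Proof of B(b).** By (a), $\|D_P-D_Q\|$ is at most the left side of (5). It therefore suffices that $P_n(K)\to P(K)$ for every $K$ in the countable family $\bigcup_{j\ge1}\mathcal K_{1/j}$.

For smooth $P$ and $P_n\Rightarrow P$, this is the portmanteau theorem, since $\partial K$ lies in $d$ hyperplanes through $0$. For empirical measures, it holds almost surely by the strong law. ∎

## 4. Proof of Theorem B(c), (d) and (e)

**Proof of B(c).** By (D5), $D$ is upper semicontinuous on the compact set $S$. So all central regions are compact, and medians exist.

Let $P_n\Rightarrow P$ and $x_n\in\operatorname{Med}(P_n)$. Pass to a subsequence that realizes $\limsup M(P_n)$ and along which $x_n\to x$. Then (D5) gives $\limsup M(P_n)\le D(x)\le M$.

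For the lower bound, consider $U=\{u\in\mathbb R^d:f(u)<1/(d+1)\}$, which is open because $f$ is upper semicontinuous. If $0$ were a convex combination of $u_0,\dots,u_d\in U$, the sets $H_{u_i}$ would cover $\mathbb R^d$, giving $1\le\sum_i f(u_i)<1$. By Carathéodory's theorem, the open convex set $\operatorname{conv}U$ thus misses $0$. Separation and openness give $x\in S$ with $u\cdot x<0$ for all $u\in U$. This means $D(x)\ge1/(d+1)$.

Now let $P$ be smooth. Then $f(u)+f(-u)=1$ for $u\in S$, and choosing $u\perp x$ gives $D(x)\le1/2$. By dominated convergence, $f$ is continuous away from $0$. Hence the infimum defining $D$ is attained at a unit vector.

Let $x_n\to x$ in $S$, with unit minimizers $u_n$. Along a subsequence realizing $\liminf D(x_n)$ we may assume $u_n\to u$. Then $u\cdot x\ge0$, so $D(x)\le f(u)=\liminf D(x_n)$. Together with (D5), this proves continuity. ∎

**Proof of B(d).** Put $\eta_n=\|D_{P_n}-D_P\|$. Then $|M(P_n)-M|\le\eta_n$, and every $x_n\in\operatorname{Med}(P_n)$ satisfies $D(x_n)\ge M-2\eta_n$. By upper semicontinuity, all cluster points of $(x_n)$ are medians. If the median $\mu$ is unique, compactness gives $x_n\to\mu$. Choosing $x_n$ farthest from $\mu$ gives Hausdorff convergence.

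Now assume strict monotonicity, and fix $\varepsilon>0$ and $\alpha\in A$. The compact sets

$$
C_\delta=\{x\in R_{\alpha-\delta}:\operatorname{dist}(x,R_{\alpha+\delta})\ge\varepsilon\},\qquad0<\delta<M-\alpha,
$$

decrease as $\delta\downarrow0$. A common point would lie in $R_\alpha$ at distance at least $\varepsilon$ from $\{x\in S:D(x)>\alpha\}$, contrary to strict monotonicity. So some $C_\delta$ is empty.

For this $\delta$, any two sets lying between $R_{\alpha+\delta}$ and $R_{\alpha-\delta}$ are within Hausdorff distance $\varepsilon$. Both $R_\beta(P)$ and $R_\beta(P_n)$ lie between them when $|\beta-\alpha|<\delta/2$ and $\eta_n<\delta/2$. Finitely many such intervals of $\beta$ cover $A$. Hence $\sup_{\beta\in A}d_H(R_\beta(P_n),R_\beta(P))\le\varepsilon$ for all large $n$. ∎

**Proof of B(e).** Let $e$ be the pole of the dominant hemisphere. For $u\notin\mathbb Re$ and real $s<t$, the set
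$$B=\{y\in S:(u+se)\cdot y<0<(u+te)\cdot y\}$$
is nonempty, open in $S$ and contained in $H_e$. By smoothness and dominance,

$$
f(u+te)-f(u+se)=P(B)-P(-B)>0.\tag{6}
$$

The direction of $u+te$ tends to $\pm e$ as $t\to\pm\infty$. So (6) and the continuity of $f$ give $f(-e)\le f\le f(e)$ on $S$. In particular, $f(-e)=m$ and $f(e)\ge M$.

Let $m<\alpha<M$, let $x\in R_\alpha$, and let $\mu$ be a median. For $0<t<1$ put $z=x+t\mu$. By (1), $D(z)\ge\alpha$. We claim that the inequality is strict.

Otherwise there is $u\in S$ with $u\cdot z\ge0$ and $f(u)=\alpha$. Since $f(u)<D(\mu)$, we have $u\cdot\mu<0$, and hence $u\cdot x>0$. Also $u\ne\pm e$, because $m<f(u)<M$. For small $s>0$ we still have $(u-se)\cdot x>0$, so (6) gives
$$D(x)\le f(u-se)<f(u)=\alpha,$$
a contradiction.

Thus $D(z/|z|)>\alpha$, and $z/|z|\to x$ as $t\downarrow0$. Since $R_\alpha$ is closed, it equals the closure of $\{x\in S:D(x)>\alpha\}$. ∎

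## 5. Remarks

**The intersection formulas.** Theorem 4 of [NL] also records that $R_\alpha=S\setminus\bigcup\{H_u:u\in S,\ f(u)<\alpha\}$. This restates the definition of $D$.

Theorem 5 of [NL] says that $x\in S$ belongs to $R_\alpha$ if it lies in every halfspace $H_v$, $v\neq0$, whose complement has mass less than $\alpha$. This follows from (2). If $D(x)<\alpha$, choose $u$ with $u\cdot x>0$ and $f(u)<\alpha$. Then $H_{-u}$ misses $x$, and its complement has mass at most $f(u)<\alpha$.

This completes the proof of Theorems 2–13 of [NL]. Their Theorem 1 is a change-of-variables formula that serves there as a tool, and it is not needed here.

**Small extensions.** The proofs give three statements slightly stronger than those in [NL].

1. (D2) needs invariance only under the single map $x\mapsto2(x\cdot\mu)\mu-x$.
2. Sample medians converge almost surely whenever the population median is unique. The smoothness assumption in [NL, Theorem 13(iii)] is unnecessary.
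3. The sampling argument uses only that $P_n(K)\to P(K)$ almost surely for each fixed orthant. By Birkhoff's ergodic theorem, all the consistency statements therefore hold for stationary ergodic samples. For B(b), this also follows from the general results of [AN].
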